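# Anti-symmetric multipoles and the bias in black-hole spin measurements: small spins, equal masses and orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Injection studies have shown that waveform models without the $\pm m$ multipole asymmetry mis-measure large in-plane spins. The bias has been expected to shrink in proportion to the spin, and to depend little on orientation. We calculate it analytically for two-spin binaries. At equal masses the symmetric waveform carries no first-order information on the difference of the in-plane spins. Near equal masses, unless certain waveform overlaps vanish, in-plane spins of size $\epsilon$ are therefore recovered with size $\sqrt\epsilon$, and the fractional error diverges at small spin. Whatever the overlaps, there is a range of signal-to-noise ratios in which the full model measures the spin difference with vanishing fractional error, while the symmetric posterior overestimates it by an unbounded factor. Both results include all multipoles and the merger. For the dominant multipoles we find the inclination dependence of the first-order bias in closed form. The in-plane-spin bias grows as $1/\sin\iota$ towards face-on and survives edge-on, where the mass biases vanish. On average it raises the measured in-plane spin. For equal-mass inspirals we evaluate the bias explicitly.

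## I. Introduction

The spins of merging black holes are among the best clues to how binaries form, and louder gravitational-wave observations are bringing the individual spins within reach. The measurements rely on models for the multipoles of the strain,

$$
h=h_+-ih_\times=\sum_{\ell,m}h_{\ell m}(t)\,{}^{-2}Y_{\ell m}(\iota,\varphi). \tag{1}
$$

Many precessing-binary models are built by applying a time-dependent rotation to aligned-spin multipoles [1]. In the co-precessing frame they then satisfy $h_{\ell m}=(-1)^\ell h^*_{\ell,-m}$. True signals do not [2], and the omitted anti-symmetric part is what drives out-of-plane recoil [3].

Following mismatch studies [4,5], Kolitsidou, Thompson and Hannam [6] analysed ten single-spin injections at a signal-to-noise ratio (SNR) of 100, with and without the asymmetry. The symmetric model gave biased spins, while the masses and the effective aligned spin $\chi_{\rm eff}$ were less affected. They left open how the size and direction of the bias depend on inclination and spin direction.

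The asymmetry has now been added to phenomenological and effective-one-body models [7,8], and Ref. [8] finds that it improves the recovery of numerical-relativity injections. Its relation to recoil is analysed in Refs. [9,10]. Ref. [11] shows with two very loud injections that even sub-dominant asymmetries can bias measurements, and also calls for further study of the inclination dependence. Numerical Fisher matrices for equal-mass "superkick" binaries were computed in Ref. [12]. All of these measurement results concern selected configurations. We know of no general law for the bias, and our purpose is to derive such laws.

We use three existing ideas. The first is to constrain expansions in spin by reflection and exchange symmetry [2,13]; parity has also been used to test waveform models [14]. The second is the linear bias formula of Cutler and Vallisneri [15]. The third is that a singular Fisher matrix leads to fractional-power error scalings, which is well known for statistical errors [16].

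Sec. II collects the symmetries and poses our questions. Secs. III and IV specify the waveform models and the measurement problem. The results and their proofs are in Sec. V.

## II. Multipole asymmetry and open questions

We consider quasi-circular binaries with masses $m_i$ and dimensionless spins $\boldsymbol\chi_i$. The spins are resolved at a reference time into parts $\chi_{i\parallel}$ along the orbital axis $z$ and $\boldsymbol\chi_{i\perp}$ in the orbital plane. Either hole may be the heavier, so $\delta=(m_1-m_2)/M$ takes both signs. We write $\boldsymbol\chi_{s,a}=(\boldsymbol\chi_1\pm\boldsymbol\chi_2)/2$, and

$$
x=(\boldsymbol\chi_{1\perp},\boldsymbol\chi_{2\perp})\in\mathbb R^4,\qquad w=\boldsymbol\chi_{a\perp}\in\mathbb R^2 .
$$

In the co-precessing frame the symmetric and anti-symmetric multipoles are

$$
s_{\ell m}=\tfrac12\left[h_{\ell m}+(-1)^\ell h^*_{\ell,-m}\right],\qquad a_{\ell m}=h_{\ell m}-s_{\ell m}. \tag{2}
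$$

Rotating back to the inertial frame gives $h=s+a$. Any definition of the co-precessing axis may be used, provided that it transforms as an axial vector and does not depend on how the holes are labelled.

Two exact symmetries constrain $s$ and $a$ [2,13]. Reflection in the reference orbital plane reverses $x$, so

$$
h_{\ell m}(-x)=(-1)^\ell h^*_{\ell,-m}(x),\qquad h(\iota,\varphi;-x)=h^*(\pi-\iota,\varphi;x). \tag{3}
$$

The co-precessing frame is reflected along with the binary. Eq. (3) therefore holds for $s$ and $a$ separately, and also for the co-precessing multipoles. In that frame $s_{\ell m}$ is even in $x$ and $a_{\ell m}$ is odd.

A rotation by $\pi$ about $z$, followed by relabelling the holes, acts as

$$
(\delta,\chi_{a\parallel},\boldsymbol\chi_{s\perp})\to-(\delta,\chi_{a\parallel},\boldsymbol\chi_{s\perp}),\qquad h_{\ell m}\to(-1)^m h_{\ell m}, \tag{4}
$$

and leaves $w$ and $\chi_{s\parallel}$ unchanged.

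A binary with $\delta=\chi_{a\parallel}=0$ and $\boldsymbol\chi_{s\perp}=0$ is invariant under Eq. (4). Its co-precessing axis is then $z$ at all times, and Eqs. (2) and (3) give

$$
s(w)=\tfrac12\left[h(w)+h(-w)\right]. \tag{5}
$$

Hence $\partial s/\partial w=0$ at $w=0$. For these binaries all first-order information on $w$ is in the asymmetry.

Ref. [6] motivates four questions.

1. Is the bias proportional to the in-plane spin, as expected there?
2. Is the asymmetry needed to measure small spins?
3. How does the bias depend on inclination, and why does a spin bias remain edge-on?
4. Does the bias have a preferred direction, and is it tied to the recoil?

## III. Waveform models

We assume throughout that $s$ and $a$ are three times continuously differentiable in the parameters. Results 1–3 below need no approximation to the waveform. For explicit formulae we use two simpler models.

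**Quadrupole model.** Here we keep the co-precessing multipoles $s_{2,\pm2}$, $a_{2,\pm2}$ and $a_{20}$. These are the leading symmetric and anti-symmetric terms [2], and we leave their time dependence exact. Let $A(t)$ be $h_{22}$ at $x=0$. A small tilt of the frame changes $m$ by one. To first order in $x$, Eq. (3) then gives the inertial multipoles

$$
h_{22}=A+a_2,\quad h_{2,-2}=A^*-a_2^*,\quad h_{21}=p,\quad h_{2,-1}=-p^*,\quad h_{20}=a_0-a_0^* .
$$

The functions $p$, $a_2$ and $a_0$ are real-linear in $x$. The precession term $p$ is kept in the symmetric model, and $a_2$ and $a_0$ are omitted.

As is usual in frequency-domain modelling, we take $A$, $p$, $a_2$ and $a_0$ to contain only one sign of frequency in the detector band. The strain then splits into two circular polarisations, $h=h_R+h_L^*$. Up to a constant factor,

$$
(h_R,h_L)=e^{2i\varphi}(uA+u_2a_2)+e^{i\varphi}u_1p+u_0a_0 . \tag{6}
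$$

With $\mathsf c=\cos(\iota/2)$ and $\mathsf s=\sin(\iota/2)$, the spherical harmonics give

$$
u=(\mathsf c^4,\mathsf s^4),\quad u_2=(\mathsf c^4,-\mathsf s^4),\quad u_1=2\mathsf c\mathsf s(\mathsf c^2,-\mathsf s^2),\quad u_0=\sqrt6\,\mathsf c^2\mathsf s^2(1,-1). \tag{7}
$$

The $u_1$ term is the small-tilt form of the precession harmonics of Ref. [17]. From now on $c=\cos\iota$ and $\sigma=\sin\iota$.

**Inspiral model.** Here we expand the post-Newtonian polarisations [18,19] about equal masses and equal aligned spins. Let $\Omega$ be the orbital frequency, $v=(M\Omega)^{1/3}$, and $\Psi$ the orbital phase from the line of nodes. Let $w_1$ and $w_2$ be the components of $w(t)$ along and across the projection of the line of sight on the orbital plane. Up to constant factors, the leading terms of $(h_+,h_\times)$ linear in $\boldsymbol\chi_a$ and in $\delta$ are

$$
v^4\left[(cw_1-\sigma\chi_{a\parallel})(\cos\Psi,\;c\sin\Psi)+w_2(-c\sin\Psi,\;\cos\Psi)\right], \tag{8}
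$$

$$
\delta\,\sigma v^3\left[\big((5+c^2)\cos\Psi,\;6c\sin\Psi\big)-9\big((1+c^2)\cos3\Psi,\;2c\sin3\Psi\big)\right]. \tag{9}
$$

The terms in $w_1$ and $w_2$ are the anti-symmetric part.

## IV. Parameter estimation framework

As in Ref. [6], the data are a full signal in zero noise, $d=h(\theta_t)$, where $\theta_t$ denotes the true parameters. The symmetric likelihood is

$$
\ln\mathcal L=-\tfrac12\rho^2\,\|d-s(\theta)\|^2 . \tag{10}
$$

The norm comes from the usual noise-weighted inner product $\langle\cdot|\cdot\rangle$, summed over detectors and frequency bins. We scale it so that a chosen reference binary has unit norm, and $\rho$ is that binary's SNR.

Our analysis is local. The parameters range over a fixed, sufficiently small closed box around the reference binary, and $\hat\theta$ is any maximum of $\mathcal L$ in that box. Parameter subscripts denote derivatives at the reference binary, and $T$ denotes the adjoint. The letters $k$ and $C$ stand for positive constants.

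The network is arbitrary unless we call it *balanced*. This means that the sky position is known and the inner product is $\langle h_+|h'_+\rangle+\langle h_\times|h'_\times\rangle$, with a single noise curve. An example is a pair of identical detectors at $45^\circ$ to each other, with the source overhead.

Suppose that the reference binary is the true one with $x$ set to zero, and that $s_\theta$ is injective. The best fit obeys $\|s(\hat\theta)-s(\theta_t)\|\le2\|a(\theta_t)\|$, so $\hat\theta-\theta_t=O(|x|)$. Expanding the condition for a maximum gives the standard result [15]

$$
\hat\theta-\theta_t=(s_\theta^Ts_\theta)^{-1}s_\theta^T\,a_xx+O(|x|^2). \tag{11}
$$

We call the linear term the *first-order bias*. Its in-plane part has the form $\Delta x=Bx$, so even here the fractional error does not decrease with the spin. By Eq. (5), $s_\theta$ is not injective at equal masses and equal aligned spins, and Eq. (11) cannot be used there.

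Some results require an overlap $\langle\Pi_\perp f|\Pi_\perp g\rangle$ to be non-zero, where $\Pi_\perp$ projects out a fixed subspace. Such an overlap is a rational function of the noise weights $1/S_n(f_j)$. When a weight changes, each projected vector moves within the subspace, and so orthogonally to the other. The derivative of the overlap with respect to that weight is therefore proportional to $\mathrm{Re}[(\Pi_\perp f)^*\,\Pi_\perp g]$ in that bin. If this product is non-zero in even one bin, the overlap vanishes only for a set of noise curves of measure zero.

## V. Results

We address questions 1 and 2 in Sec. V A, and questions 3 and 4 in Sec. V B. Sec. V C gives an explicit example.

### A. The impact of the asymmetry near equal masses

Take a reference binary with equal masses, equal aligned spins and $x=0$, and place it at the origin. Write $\theta=(y,w)$, where $y$ contains all other parameters, including $\boldsymbol\chi_{s\perp}$. Eq. (5) gives $s_w=0$. Let $\Pi_\perp$ project out the range of $s_y$.

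The true binary has in-plane spins $x=\epsilon X$. Its remaining parameters are displaced from the origin by $\sqrt\epsilon\,Y$, so the masses need not be exactly equal. We hold $X$ and $Y$ fixed, and define for $W\in\mathbb R^2$

$$
r=\Pi_\perp a_xX,\qquad RW=\Pi_\perp s_{yw}(Y,W),\qquad Q(W)=\tfrac12\Pi_\perp s_{ww}(W,W). \tag{12}
$$

**Result 1 (square-root law).** *Suppose that $s_y$ is injective and that $Q(W)\ne0$ for $W\ne0$. As $\epsilon\to0$, we have $\hat y-y_t=O(\epsilon)$, the ratio $\hat w/\sqrt\epsilon$ is bounded, and each of its limit points minimises*

$$
D(W)=\|r-RW-Q(W)\|^2 . \tag{13}
$$

*Suppose also that either*

*(i) $\langle r|RW\rangle\neq0$ for some $W$, or*

*(ii) $Y=0$ and $\langle r|Q(W)\rangle>0$ for some $W$.*

*Then $k\sqrt\epsilon\le|\hat{\boldsymbol\chi}_{i\perp}|\le C\sqrt\epsilon$ for both holes and all small $\epsilon$. In case (ii) the limit points are*

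$$
W=\frac{\sqrt{\langle r|Q(e)\rangle}}{\|Q(e)\|}\;e, \tag{14}
$$

*where $e$ is a unit vector that maximises $\langle r|Q(e)\rangle/\|Q(e)\|$.*

The first hypothesis says that the symmetric model determines $y$ at first order and $w$ at second order. Since $r$ is odd in $X$, the inequality in (ii) holds for at least one of $\pm X$ unless $\langle r|Q(W)\rangle$ vanishes identically.

*Proof.* We have $y_t=\sqrt\epsilon\,Y+O(\epsilon)$ and $w_t=O(\epsilon)$. Because $s_w=0$, and $a$ vanishes whenever $x=0$,

$$
d-s(y_t,0)=\epsilon\,a_xX+O(\epsilon^{3/2}). \tag{15}
$$

With $\zeta=y-y_t$, Taylor's theorem gives

$$
s(y,w)-s(y_t,0)=s_y\zeta+s_{yw}(y_t,w)+\tfrac12s_{ww}(w,w)+E, \tag{16}
$$

$$
\|E\|\le C\left[(|y_t|+|\zeta|+|w|)(|\zeta|+|w|^2)+|y_t|^2|w|\right].
$$

If $s_y\zeta+\frac12s_{ww}(w,w)=0$, applying $\Pi_\perp$ shows that $w=0$, and then $\zeta=0$. The norm of this expression thus has a positive minimum on the compact set $|\zeta|+|w|^2=1$. By scaling $(\zeta,w)\to(\lambda^2\zeta,\lambda w)$, the norm is at least $2k(|\zeta|+|w|^2)$ everywhere. In a small enough box the first part of $E$ can be absorbed, leaving

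$$
\|s(y,w)-s(y_t,0)\|\ge k(|\zeta|+|w|^2)-C\sqrt\epsilon\,|w| .
$$

The best fit is no further from $d$ than $s(y_t,0)$ is. By Eq. (15), the left side is therefore $O(\epsilon)$ at the best fit. This forces $\hat w=O(\sqrt\epsilon)$ and $\hat\zeta=O(\epsilon)$.

Now put $\zeta=\epsilon Z$ and $w=\sqrt\epsilon\,W$. Uniformly for bounded $(Z,W)$,

$$
\epsilon^{-2}\|d-s\|^2\to\left\|a_xX-s_yZ-s_{yw}(Y,W)-\tfrac12s_{ww}(W,W)\right\|^2 . \tag{17}
$$

Limit points of the rescaled best fits must minimise the right side. Minimising it over $Z$ gives $D(W)$.

In case (i) the gradient of $D$ at $W=0$ is non-zero. In case (ii),

$$
D(\lambda e)=\|r\|^2-2\lambda^2\langle r|Q(e)\rangle+\lambda^4\|Q(e)\|^2 ,
$$

and minimising over $\lambda$ and $e$ gives Eq. (14). In both cases $W=0$ is not a minimiser, so $\hat w/\sqrt\epsilon$ stays away from zero. Finally $\hat{\boldsymbol\chi}_{s\perp}=O(\epsilon)$, so the two recovered in-plane spins are $\pm\hat w+O(\epsilon)$. ∎

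Under these conditions the answer to question 1 is no. The ratio of measured to true spin diverges as $\epsilon^{-1/2}$, and this can occur throughout the range $|\delta|\lesssim\sqrt\epsilon$. The spurious spin is given to both holes, even if one is non-spinning.

Eq. (17) also shows when the error matters. The spurious solution exceeds the best fit with $w=O(\epsilon)$ by $\frac12\rho^2\epsilon^2[D(0)-\min D+o(1)]$ in log-likelihood. It becomes significant at $\rho\propto1/\epsilon$, the same scaling as for the SNR at which the full model first resolves the spin.

A version of the law holds for large spins. Combining Eqs. (3) and (4) reverses $(\delta,\boldsymbol\chi_a)$ and leaves the co-precessing frame unchanged. It multiplies $s_{\ell m}$ by $(-1)^m$ and $a_{\ell m}$ by $-(-1)^m$. If signal and model are restricted to even co-precessing $m$, then $s$ is even and $a$ is odd in $(\delta,\boldsymbol\chi_a)$. We may then take any reference binary with equal masses and equal spin vectors, however strongly it precesses. The proof applies with $Y=0$, and with $(\delta,\boldsymbol\chi_a)$ in place of both $x$ and $w$.

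We now turn to question 2, where no condition on the overlaps is needed. We return to the complete waveform and the aligned reference binary. Consider a sequence of signals with $|w_t|=\epsilon$ and $|x|=O(\epsilon)$, at distance $\eta=|\theta_t|\ge\epsilon$ from the origin. Let the prior density be continuous and positive in the box. For the usual spin prior this means taking the common aligned spin to be non-zero.

**Result 2 (the asymmetry is necessary).** *Suppose that $h_\theta$ and $s_y$ are injective, and that*

$$
\rho\epsilon\to\infty,\qquad \rho^2\epsilon^2\eta\to0 . \tag{18}
$$

*Then the full-model posterior for $|w|/\epsilon$ concentrates at 1. For every fixed $K$, the symmetric-model posterior probability that $|w|\le K\epsilon$ tends to zero.*

For example, Eq. (18) holds if $\eta=O(\epsilon)$ and $\epsilon^{-1}\ll\rho\ll\epsilon^{-3/2}$.

*Proof.* For the full model, $k|\theta-\theta_t|\le\|h(\theta)-d\|\le C|\theta-\theta_t|$ in the box. The likelihood lies between two Gaussians of width $O(1/\rho)$ centred on $\theta_t$. Since $1/\rho=o(\epsilon)$, the first claim follows.

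For the symmetric model, fix $L>K$ and let $|w|\le L\epsilon$. Then

$$
\begin{gathered}
\|d-s(y_t,0)\|\le C\epsilon,\qquad k|\zeta|\le\|s(y,0)-s(y_t,0)\|\le C|\zeta|,\\
\|s(y,w)-s(y,0)\|\le C_L\,\epsilon\,(\eta+|\zeta|),
\end{gathered} \tag{19}
$$

where the last bound uses $s_w=0$. Let $\mathcal M(w)$ be the integral of prior times likelihood over the $n$ components of $y$. We split the integral at $|\zeta|=J\epsilon$, with $J=6C/k$.

In the inner region the residual is $O(\epsilon)$, and varying $w$ changes it by $O(\epsilon\eta)$. The log-likelihood changes by $O(\rho^2\epsilon^2\eta)$, which tends to zero. The relative change in the prior also tends to zero.

In the outer region the residual is at least $k|\zeta|/2$ for small $\epsilon$. This region contributes at most a constant times $\rho^{-n}\exp(-k^2J^2\rho^2\epsilon^2/16)$. The ball $|\zeta|\le\epsilon$ alone contributes to $\mathcal M(0)$ at least a constant times $\epsilon^n\exp(-2C^2\rho^2\epsilon^2)$. Since $k^2J^2/16>2C^2$ and $\rho\epsilon\to\infty$, the outer region is negligible.

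Thus $\mathcal M(w)/\mathcal M(0)\to1$ uniformly on the disc $|w|\le L\epsilon$. The posterior probability of the smaller disc $|w|\le K\epsilon$ is at most $(K/L)^2+o(1)$, and $L$ was arbitrary. ∎

Here the symmetric model reproduces the symmetric part of the signal exactly. The failure therefore cannot be cured by modelling that part more accurately.

### B. Dependence on inclination, recoil and spin direction

We now allow any masses and aligned spins for which Eq. (11) applies.

**Result 3 (edge-on binaries).** *For a balanced network at $\iota=\pi/2$, with all multipoles included, the first-order biases in both masses and both aligned spins vanish.*

*Proof.* By Eq. (3), the edge-on strain at $x=0$ is real, and so purely plus-polarised. So are its derivatives with respect to the masses, aligned spins, distance, time and $\varphi$. The same equation shows that $s_\iota$, $s_x$ and $a_x$ are imaginary, and so purely cross-polarised. The derivative with respect to the polarisation angle, $\pm2ih$, is also imaginary. The Fisher matrix splits into two blocks, and $a_xx$ is orthogonal to every derivative in the first. ∎

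The asymmetry therefore need not cancel edge-on. Ref. [6] estimated its relative strength as $4\cos\iota/(3+\cos2\iota)$, and attributed the remaining edge-on bias to precession of the orbital plane. By Eq. (7), that ratio describes only the plus polarisation, and the cross polarisation has the inverse ratio. Since $|u_2|=|u|$, the fraction of the total power in $a_{2,\pm2}$ is the same at every inclination.

The quadrupole model gives the bias at all inclinations. Let a superscript $\perp$ denote the part of a function orthogonal to $A$ and $iA$, and define

$$
b_2=a_2^\perp,\qquad b_0=e^{-2i\varphi}a_0^\perp,\qquad Px=e^{-i\varphi}p^\perp .
$$

Let $\lambda^j$ be the masses, aligned spins and arrival time. Let $\Pi$ project onto the real span of the $(\partial A/\partial\lambda^j)^\perp$, and put $\bar\Pi=1-\Pi$. The biases in the $\lambda^j$ are the coefficients of $\tau=\sum_j\Delta\lambda^j(\partial A/\partial\lambda^j)^\perp$. None of $b_2$, $b_0$, $P$ or $\Pi$ depends on $\iota$.

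**Result 4 (inclination law).** *Consider the quadrupole model with a balanced network and $0<\iota<\pi$. Put $N=1+6c^2+c^4$. The first-order biases are*

$$
\Delta x=\frac{F^{-1}P^T}{2\sigma}\left\{\Big[(1+3c^2)\bar\Pi+\frac{\sigma^6}{N}\Pi\Big]b_2+\sqrt6\,\sigma^2\Big[\bar\Pi+\frac{1-c^4}{N}\Pi\Big]b_0\right\}, \tag{20}
$$

$$
\tau=\frac{2c}{N}\,\Pi\left[2(1+c^2)b_2+\sqrt6\,\sigma^2b_0-\sigma(3+c^2)P\Delta x\right], \tag{21}
$$

*where $F=P^T\left[(1+c^2)\bar\Pi+(\sigma^4/N)\Pi\right]P$.*

*Proof.* Divide Eq. (6) by $e^{2i\varphi}$. Changes of distance, $\iota$, $\varphi$ and polarisation angle move the signal along $uA$, $u_1A$, $iuA$ and $iu_2A$, respectively. For $\sigma\ne0$ these span all complex multiples of $A$ in both components. Fitting these four parameters replaces each function by its $\perp$ part. It remains to minimise

$$
\|u_2b_2+u_0b_0-u\tau-u_1P\Delta x\|^2 .
$$

With sums over $j=0,2$, the normal equation for $\tau$ is

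$$
|u|^2\tau=\Pi\Big[\sum_j(u\cdot u_j)b_j-(u\cdot u_1)P\Delta x\Big].
$$

Substituting this in the normal equation for $\Delta x$ gives

$$
P^T\left[|u_1|^2\bar\Pi+g_1\Pi\right]P\Delta x=\sum_jP^T\left[(u_1\cdot u_j)\bar\Pi+g_j\Pi\right]b_j ,
$$

where $g_j=u_1\cdot u_j-(u\cdot u_1)(u\cdot u_j)/|u|^2$. Eq. (7) gives $|u|^2=N/8$ and the entries of Table I, from which Eqs. (20) and (21) follow. ∎

| $j$ | $u\cdot u_j$ | $u_1\cdot u_j$ | $g_j$ |
|---|---|---|---|
| 0 | $\sqrt6\,\sigma^2c/4$ | $\sqrt6\,\sigma^3/4$ | $\sqrt6\,\sigma^3(1-c^4)/(4N)$ |
| 1 | $\sigma c(3+c^2)/4$ | $\sigma^2(1+c^2)/2$ | $\sigma^6/(2N)$ |
| 2 | $c(1+c^2)/2$ | $\sigma(1+3c^2)/4$ | $\sigma^7/(4N)$ |

*Table I. Angular factors in the normal equations.*

Suppose that $\bar\Pi P$ is injective. Towards face-on, with the small-spin limit taken first,

$$
\sin\iota\;\Delta x\to(P^T\bar\Pi P)^{-1}P^T\bar\Pi\,b_2 . \tag{22}
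$$

Unless this overlap vanishes, the fractional spin error diverges as $1/\sin\iota$. The precession term fades at small inclination while the asymmetry does not, so an ever larger spin is needed to imitate it. Odd-$m$ symmetric multipoles, which this model omits, may limit the growth. Edge-on, $\tau$ vanishes but $\Delta x=\frac12(P^TP)^{-1}P^T(b_2+\sqrt6\,b_0)$ remains.

The trends are clearest when $\Pi P=0$ and $b_0$ is neglected. Then

$$
\tau\propto\frac{4c(1+c^2)}{1+6c^2+c^4},\qquad \Delta x\propto\frac{1+3c^2}{2\sigma(1+c^2)} . \tag{23}
$$

At $\iota=30^\circ$, $60^\circ$ and $90^\circ$, the first factor is $1.00$, $0.98$ and $0$, and the second is $1.86$, $0.81$ and $0.50$. Ref. [6] found that the mass biases disappeared at $90^\circ$, while the spin bias was only reduced. This agrees with Eq. (23), although their spin of 0.7 is too large for a quantitative comparison.

We next consider the direction of the bias.

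**Result 5 (overestimation).** *Let signal and model contain only even co-precessing $m$, and let the network be arbitrary. Then $B(\varphi+\pi)=-B(\varphi)$. For each hole, the average over these two viewing directions is*

$$
\mathrm{avg}\,|\hat{\boldsymbol\chi}_{i\perp}|^2=|\boldsymbol\chi_{i\perp}|^2+|(Bx)_i|^2+O(|x|^3). \tag{24}
$$

*Proof.* The shift $\varphi\to\varphi+\pi$ multiplies the contribution of each inertial multipole by $(-1)^m$. The derivative $s_x$ is a tilt of even-$m$ multipoles, so it contains only odd $m$ and changes sign. The other derivatives of $s$ contain only even $m$, as does $a_x$, and are unchanged. By Eq. (11), $\Delta x$ changes sign. The two estimates are $x\pm Bx+O(|x|^2)$, and the cross term cancels in Eq. (24). ∎

The two directions are equally likely and, at leading order, equally loud. In a population of loud signals the signed errors cancel, but the mean-square in-plane spin is raised by a fraction that does not decrease with the spin.

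Finally we consider recoil. In the quadrupole model the out-of-plane momentum flux is $\mathrm{Re}(\dot A^*\dot a_2)/6\pi$, with the distance scaled out [10]. The energy flux is $|\dot A|^2/8\pi$. Replacing $a_2$ by $a_2+\kappa A$ changes the radiated momentum by $\frac43\mathrm{Re}\,\kappa$ times the radiated energy. It leaves $b_2$ unchanged, and with it every first-order mass and spin bias. The part of the asymmetry that follows the symmetric signal can produce a large recoil, yet it is absorbed entirely by the extrinsic parameters. This offers an explanation of why Ref. [6] saw comparable biases at minimum and maximum recoil.

### C. Inspiral signals

In the inspiral model the overlaps can be evaluated. We take equal masses, equal aligned spins, small opposite in-plane spins $\pm w$, and a balanced network, and apply Eq. (17) with $Y=0$. We use the standard stationary-phase approximation, in which different harmonics of $\Psi$ are orthogonal.

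Relabelling the holes shifts $\Psi$ by $\pi$ and reverses $\delta$ and $\boldsymbol\chi_a$. The omitted term, and the derivatives with respect to $\delta$ and $\chi_{a\parallel}$, therefore contain only odd harmonics. The other derivatives, and $s_{ww}$, contain only even harmonics. Eq. (17) splits into two parts, and the even part is minimised by zero displacement. Thus $M$ and $\chi_{\rm eff}=\chi_{s\parallel}+\delta\chi_{a\parallel}$ are unbiased at first order.

For the odd part, let an overbar denote the average over the observation with weight $v^8dt/S_n(\Omega/2\pi)$. The $w_2$ term in Eq. (8) is orthogonal to both derivatives, since $\sin\Psi\cos\Psi$ averages to zero. The $w_1$ term is identical to that of an aligned-spin difference $-w_1(t)\cot\iota$.

Split Eq. (9) into a part along $(\cos\Psi,c\sin\Psi)$ and a remainder orthogonal to it over each orbit. The first part is proportional to $1/v$ times the $\chi_{a\parallel}$ derivative. Let it carry a fraction $\gamma$ of the squared norm; the third harmonic ensures that $\gamma<1$. With $\mu$ a rescaled bias in $\delta$, we must minimise

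$$
\overline{\left(w_1\cot\iota+\Delta\chi_{a\parallel}+\mu/v\right)^2}+\mu^2(\gamma^{-1}-1)\,\overline{v^{-2}} .
$$

Eliminating $\mu$ from the two normal equations gives

$$
\Delta\chi_{1\parallel}=-\Delta\chi_{2\parallel}=-\cot\iota\;\frac{\overline{(1-v_0/v)\,w_1}}{\overline{1-v_0/v}},\qquad v_0=\gamma\,\frac{\overline{v^{-1}}}{\overline{v^{-2}}} . \tag{25}
$$

By the Cauchy–Schwarz inequality the denominator is at least $1-\gamma$.

The symmetric model thus tilts the two spins in opposite senses at fixed $\chi_{\rm eff}$. Compensating errors of this kind were seen in Ref. [6]. If $w$ rotates little within the band, Eq. (25) reduces to $\Delta\chi_{1\parallel}=-w_1\cot\iota$ for any noise curve. At $\iota=30^\circ$ the spurious aligned spin can then be $\sqrt3$ times the true in-plane spin. If $w$ rotates many times, the average suppresses this bias.

For these signals the stationary-phase approximation also gives $\langle r|Q(W)\rangle=0$. The coefficient in Eq. (14) must come from the part of the signal where the harmonics are not separated. We expect this to be the merger and ringdown, where the symmetric and anti-symmetric frequencies become equal [11].

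## VI. Conclusion

We have derived laws for the bias caused by neglecting the multipole asymmetry, for binaries with two spins. They extend the conclusion of Ref. [6] to the small-spin regime, where the asymmetry was expected to matter least. Near equal masses, with all multipoles and any network, there is a range of SNRs in which the full model measures the in-plane spin difference and the exact symmetric model does not. Under the overlap conditions of Result 1, the recovered spin scales as the square root of the true spin.

We have also answered, at first order in the in-plane spins, the question of orientation dependence left open in Ref. [6]. For a balanced network the mass and aligned-spin biases vanish edge-on. For the dominant multipoles, Eqs. (20) and (21) give the bias for every inclination and spin direction, and Eq. (24) fixes its average sign.

These results are asymptotic and local in parameter space. We have performed no injections, and have not evaluated the overlaps for signals that include the merger. We therefore cannot say at what finite spin the square-root law sets in, and we make no claim about any observed event. The overlaps involve only first and second derivatives of the waveform at aligned-spin binaries, and could be computed from a surrogate model such as `NRSur7dq4` [20].

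For observations, the consequence is that small spins and weak precession do not justify using a symmetric model. For a nearly equal-mass binary, the asymmetry is the leading source of information on two of the six spin components.
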